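# A short proof of Biquard's wall-crossing theorem for Poincaré–Einstein metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biquard proved that the Einstein desingularizations of a nondegenerate Poincaré–Einstein 4-orbifold lie on the side $\det \mathbf R_+>0$ of the wall $\det \mathbf R_+=0$. We give a short proof for all the singularities in his theorem ($A_1$, $D_k$, $E_k$), with the exact leading coefficient. It uses the Weitzenböck formula for $\mathbf R_+$, Stokes' theorem on the exceptional sphere, and the maximum principle. No variation of the Ricci tensor is computed and no obstruction integral is evaluated.

## 1. Introduction

Let $(M_0,g_0)$ be an oriented asymptotically hyperbolic Einstein 4-orbifold with $\operatorname{Ric}(g_0)=\Lambda g_0$ and conformal infinity $\gamma_0$. Let $p_0$ be a singular point modelled on $\mathbb R^4/\Gamma$, where $\Gamma\subset SU(2)$. Assume that $g_0$ is nondegenerate, that is, it has no $L^2$ infinitesimal Einstein deformation. Then every $\gamma$ near $\gamma_0$ is the conformal infinity of an Einstein orbifold metric $g_0(\gamma)$ near $g_0$.

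Let $\mathbf R_+=W_++\mathrm{Scal}/12$ be the self-dual block of the curvature operator. It is the identity on the unit sphere. Put
$$D(\gamma)=\det \mathbf R_+(g_0(\gamma))(p_0).$$

**Known results.** For $\Gamma=\{\pm1\}$ and $D(\gamma_0)=0$, Biquard [B1] constructed Einstein desingularizations of $g_0$ by gluing in a small Eguchi–Hanson space. He showed that generically $\{D=0\}$ is a smooth hypersurface and that the conformal infinities of these metrics lie on one side of it. He asked which side.

He answered the question in [B2]: if $\mathbf R_+(g_0)(p_0)$ has rank 2, the side is $D>0$. He proved the same for the partial desingularizations of $D_k$ and $E_k$ singularities by instantons of rank one. The later papers [B3] and [O] build on the second-variation calculation of [B2], and I know of no other proof.

We prove his theorem in the following form. The bubble $(Y,h)$, its exceptional sphere $\Sigma$ and the desingularizations are described in §2.

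**Theorem.** *Let $\Gamma$ be of type $A_1$, $D_k$ or $E_k$. Suppose that $\mathbf R_+(g_0)(p_0)$ has eigenvalues $0,\nu_2,\nu_3$, and put $\kappa=\nu_2\nu_3$. Consider any family or sequence of Biquard's Einstein desingularizations of $g_0$, with bubble $(Y,th)$ and conformal infinity $\gamma_t$, where $t\to0^+$. Then*
$$D(\gamma_t)=\tfrac12\,\bar u\,\kappa^2\,t+o(t),\tag{1}$$
*where $\bar u>0$ depends only on $(Y,h)$. In particular, if $\mathbf R_+(g_0)(p_0)$ has rank 2, then $D(\gamma_t)>0$ for all small $t$.*

Here $\bar u$ is the mean over $\Sigma$ of the function $u$ on $Y$ with $\Delta u=8$ and $u=r^2+o(1)$. For Eguchi–Hanson, $\bar u=\operatorname{Area}(\Sigma)/\pi$.

**What is new.** The statement, including an equivalent form of the coefficient, is Biquard's. The contribution of this note is the proof.

The proof in [B2] projects the quadratic terms of the Einstein equation onto the cokernel of its linearization. This requires:

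- a formula for the second variation of the Ricci tensor;
- a circle action and its moment map, taken from Kronheimer's quotient construction;
- the $L^2$ harmonic form of $Y$, a singular potential for it, and the expansion of that potential;
- an explicit gauge-fixed formula for the first variation of the connection;
- several integrations by parts over $Y$, with boundary terms at infinity and along $\Sigma$.

We use none of these. We follow a single function on $Y$, the second-order term $B_{11}$ of the first diagonal entry of $\mathbf R_+$. The Weitzenböck formula gives $\Delta B_{11}=-4\kappa$. Stokes' theorem gives $\int_\Sigma B_{11}=0$. These two facts determine the constant term of $B_{11}$ at infinity, and that constant is the rate at which the zero eigenvalue of the orbifold moves.

The key observation is the vanishing of the integral over $\Sigma$. A relative of the equation for $\Delta B_{11}$ appears in the treatment of $A_k$ singularities in [B2], where it is derived from the explicit connection.

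**What is assumed.** As in [B2], the construction of the metrics in [B1] is taken as given, since it defines the objects of the theorem. Everything we use from it is stated in §2.

## 2. The desingularizations

We write $\Delta=\operatorname{tr}\nabla^2$. The Euclidean metric on $\mathbb R^4$ is $e$, and the radius is $r$. At infinity, $O(r^a)$ includes the bounds $O(r^{a-j})$ on derivatives of order $j$. A symmetric 2-tensor on $\mathbb R^4$ is *quadratic* or *quartic* if it is $\Gamma$-invariant and its coefficients are homogeneous polynomials of degree 2 or 4.

### The bubble

The bubble $(Y,h)$ is a hyperkähler ALE 4-orbifold with isolated singularities and parallel Kähler forms $\omega_1,\omega_2,\omega_3$. Its end is identified with that of $\mathbb R^4/\Gamma$, and there
$$h=e+O(r^{-4}),\qquad \omega_i=\omega_i^e+O(r^{-4}),$$
where the $\omega_i^e$ are the standard self-dual forms [K].

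For its first complex structure, $Y$ is a partial resolution of $\mathbb C^2/\Gamma$ with one exceptional rational curve $\Sigma$. Hence
$$\omega_1|_\Sigma\ \text{is the area form},\qquad \omega_2|_\Sigma=\omega_3|_\Sigma=0.\tag{2}$$

In type $A_1$, the bubble is the smooth, $U(2)$-invariant Eguchi–Hanson space. Up to scale,
$$h=\frac{r^2}{\sqrt{1+r^4}}\,(dr^2+r^2\sigma_1^2)+\sqrt{1+r^4}\,(\sigma_2^2+\sigma_3^2),\tag{3}$$
where $(\sigma_i)$ is the standard coframe of the unit 3-sphere. The sphere $\Sigma=\{r=0\}$ has area $\pi$.

### The gluing construction

The parameters are the scale $t$, the conformal infinity $\gamma$, and a rotation $\varphi$ of the chart at $p_0$. In this chart
$$g_0(\gamma)=e+H+K+\cdots,$$
with $H$ quadratic and $K$ quartic, both in Bianchi gauge. There are no odd terms because $-1\in\Gamma$.

Write $\operatorname{Ric}'$ for the linearized Ricci tensor. Then $H$ lies in the finite-dimensional vector space $\mathcal H$ of quadratic tensors in Bianchi gauge that satisfy $\operatorname{Ric}'_e(H)=\Lambda(H)e$ for some constant $\Lambda(H)$.

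The construction involves three fixed tensors $o_1,o_2,o_3$ on $Y$. For $v\in\mathbb R^3$, write $v\cdot o=\sum v_io_i$.

**(G1)** [B1, §§3–4] There is a linear map $\lambda:\mathcal H\to\mathbb R^3$ such that, for each $H\in\mathcal H$, some tensor $\widehat H$ on $Y$ satisfies
$$\operatorname{Ric}'_h(\widehat H)=\Lambda(H)h+\lambda(H)\cdot o,\qquad \widehat H=H+O(r^{-1}).$$

The construction starts from parameters $(\gamma_0,\varphi_0)$ whose Taylor terms $H_0,K_0$ satisfy $\lambda(H_0)=0$. Such a $\varphi_0$ exists because $D(\gamma_0)=0$.

**(G2)** [B1, Lemme 14.1] There are a vector $\mu\in\mathbb R^3$ and a tensor $\widehat K=K_0+O(r)$ on $Y$ such that $h(s)=h+s\widehat H_0+s^2\widehat K$ satisfies
$$\operatorname{Ric}(h(s))-s\Lambda h(s)=s^2\mu\cdot o+O(s^3).$$

Here and below, $O(s^n)$ means that the Taylor coefficients in $s$ of order less than $n$ vanish. No uniformity at infinity is meant.

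**(G3)** [B1, §14] Gluing gives metrics that are Einstein up to an obstruction vector $t\lambda(H)+t^2\mu+O(t^{5/2})$, where all the data, including $\mu$, depend smoothly on $(\gamma,\varphi)$. The *Einstein desingularizations* of $g_0$ are obtained at parameters $(\gamma_t,\varphi_t)\to(\gamma_0,\varphi_0)$ for which this vector vanishes. Their quadratic terms $H_t$ therefore satisfy
$$H_t\to H_0,\qquad \lambda(H_t)=-t\mu+o(t).\tag{4}$$

The construction actually gives the better remainders $O(r^{-2+\epsilon})$ in (G1) and $O(r^\epsilon)$ in (G2). The second exponent is misprinted in [B1, (103)] and corrected in a footnote of [B2]. In types $D_k$ and $E_k$ the construction is the same, with $Y$ in place of Eguchi–Hanson. It is stated in that generality in [B2] and in [B3, §§1, 3].

These statements give no information on the value of $\mu$, not even that it is nonzero. We shall not need formulas for $\lambda$, $\mu$ or the $o_i$.

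## 3. Standard tools

At orbifold points of $Y$ we work in uniformizing charts, where the maximum principle holds as usual.

### Two curvature identities

Let $g$ be a metric on an oriented 4-manifold. Let $\theta_1,\theta_2,\theta_3$ be an oriented orthogonal frame of self-dual forms with $|\theta_i|^2=2$, and let $R$ be the symmetric matrix of $\mathbf R_+(g)$ in this frame. Write $\nabla\theta_j=\sum_i a_{ij}\theta_i$ and $(a_1,a_2,a_3)=(a_{23},a_{31},a_{12})$. The covariant derivative of $R$ is $\nabla R=dR+[a,R]$.

If $g$ is Einstein, then
$$da_i-a_j\wedge a_k=\sum_l R_{il}\theta_l\qquad\text{for $(i,j,k)$ cyclic},\tag{5}$$
$$\operatorname{tr}\nabla^2R=2(\operatorname{tr}R)R-2R^2-4\operatorname{cof}R,\tag{6}$$
where $\operatorname{cof}R$ is the cofactor matrix.

Equation (5) says that the curvature of the bundle of self-dual forms is given by $\mathbf R_+$ [AHS]. Equation (6) is the classical Weitzenböck formula [D], [H2], often written
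$$\Delta W_+=\tfrac12\mathrm{Scal}\,W_+-6W_+^2+2\operatorname{tr}(W_+^2)\,\mathrm{Id}.$$
The two forms agree: if $W_+=\operatorname{diag}(w_1,w_2,w_3)$, the first entry of either right-hand side is $\frac12\mathrm{Scal}\,w_1-2w_1^2-4w_2w_3$.

For an arbitrary metric $g$ and a constant $c$, put $E=\operatorname{Ric}(g)-cg$. Then (5) holds up to a term linear in $E$, and (6) holds up to contractions of $\nabla^2E$ and $\mathrm{Rm}\otimes E$; see [H1, Lemma 7.2]. So for a family of metrics with $E=O(s^n)$, both identities hold up to $O(s^n)$.

### Stokes' theorem on $\Sigma$

**Lemma 1.** *Let $\eta,\eta'$ be smooth 1-forms on $Y$. Then $\int_\Sigma d\eta=0$. If $\eta|_\Sigma$ and $\eta'|_\Sigma$ are closed, then $\int_\Sigma\eta\wedge\eta'=0$.*

*Proof.* The first claim is Stokes' theorem. For the second, $\Sigma$ is a sphere, so $\eta|_\Sigma=df$ and $\eta\wedge\eta'=d(f\eta')$ on $\Sigma$.

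If $\Sigma$ passes through singular points, remove small discs around them. In a uniformizing chart, each branch of $\Sigma$ is parametrized by a holomorphic disc, on which the forms are smooth. Thus $\eta$ has no period around a puncture, $f$ is bounded, and the boundary terms tend to zero. ∎

### A positive function

**Lemma 2.** *There is a function $u$ on $Y$ with $\Delta u=8$ and $u=r^2+O(r^{-1})$. Its mean $\bar u$ over $\Sigma$ is positive.*

*Proof.* For the metric (3), take $u=\sqrt{1+r^4}$, so that $\bar u=1$.

In general, extend $r^2$ to a smooth function $u_0$ on $Y$. Then $\Delta u_0-8=O(r^{-4})$. On a four-dimensional ALE space, every function that is $O(r^{-3})$ is the Laplacian of one that is $O(r^{-1})$; see [J, §8.3]. Isolated orbifold points do not affect this. Correcting $u_0$ gives $u$.

The function $w=|\nabla u|^2-4u$ is $O(r^{-1})$. Since $h$ is Ricci-flat, Bochner's formula gives
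$$\Delta w=2|\nabla^2u|^2-32=2|\nabla^2u-2h|^2\ge0.$$
By the maximum principle $w\le0$, so $4u\ge|\nabla u|^2\ge 0$.

Suppose $\bar u=0$. Then $u$, $\nabla u$ and $w$ vanish on $\Sigma$. The strong maximum principle gives $w\equiv0$, and so $\nabla^2u=2h$. The critical points of $u$ are then isolated, which contradicts $\nabla u=0$ on $\Sigma$. ∎

The function $u$ is also used by Biquard and Hein [BH], and it is twice the moment map of [B2]. The auxiliary function $w$ is a classical device of Weinberger [W].

## 4. The main computation

For a quadratic tensor $H$, let $P(H)$ be the matrix of $\mathbf R_+(e+H)$ at the origin, in the basis $(\omega_i^e)$. It is symmetric and depends linearly on $H$.

**Proposition.** *Let $H,H'$ be quadratic tensors, let $K$ be a quartic tensor, and put $P=P(H)$.*

*(a) Suppose that $h_1=H+O(r^{-1})$ and that $h(s)=h+sh_1$ satisfies $\operatorname{Ric}(h(s))=s\Lambda h(s)+O(s^2)$ on $Y$. Then the first row and column of $P$ vanish.*

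*(b) Suppose also that $h_2=K+H'+O(r)$ and that $h(s)=h+sh_1+s^2h_2$ satisfies the same equation up to $O(s^3)$. Then*
$$P(H')_{11}=\tfrac12\,\bar u\,\kappa,\qquad\text{where }\kappa=P_{22}P_{33}-P_{23}^2.$$

*Proof.* Define the frame $\theta_i(s)$ by applying Gram–Schmidt to the $h(s)$-self-dual parts of the $\omega_i$. At $s=0$ this is the parallel frame $(\omega_i)$, so $R$ and $a$ vanish there. Expand
$$R=sA+s^2B+O(s^3),\qquad a=s\alpha+s^2\beta+O(s^3).$$

*Step 0: behaviour at infinity.* In the coordinates of the end, the matrix $R$ of a metric $g$ has the form
$$\Phi(g,\omega)\,\partial^2g+\Psi(g,\omega)\,\partial g\,\partial g,$$
with universal smooth coefficients $\Phi,\Psi$.

First substitute the model data $\omega=\omega^e$ and $g=e+sH+s^2(K+H')$. The coefficient of $s$ is $P$. The coefficient of $s^2$ is $P(H')+Q$, where $Q$ collects the terms $\partial^2K$, $H\,\partial^2H$ and $\partial H\,\partial H$. The entries of $Q$ are therefore homogeneous quadratic polynomials.

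The actual data $\omega,h,h_1,h_2$ have sizes $1,1,r^2,r^4$. Each differs from its model by a term that is smaller by a factor $r^{-3}$. Hence
$$A=P+O(r^{-3})\qquad\text{and, in case (b),}\qquad B=Q+P(H')+O(r^{-1}).\tag{7}$$

*Step 1: first order.* The coefficient of $s$ in (6) says that the entries of $A$ are harmonic. By (7) and the maximum principle, $A\equiv P$.

The coefficient of $s$ in (5) is then $d\alpha_i=\sum_lP_{il}\omega_l$. By (2),
$$d\alpha_i|_\Sigma=P_{i1}\,\omega_1|_\Sigma.$$
Integrating over $\Sigma$ gives $P_{i1}=0$, which proves (a). It follows that each $\alpha_i|_\Sigma$ is closed.

*Step 2: the Laplacian of $B_{11}$.* Since $A=P$ is constant,
$$\nabla R=s^2\big(dB+[\alpha,P]\big)+O(s^3).$$
So the coefficient of $s^2$ in (6) is
$$\operatorname{div}_h\big(dB+[\alpha,P]\big)=2(\operatorname{tr}P)P-2P^2-4\operatorname{cof}P,$$
with the divergence taken entry by entry. By (a), the $(1,1)$ entries of $[\alpha,P]$, $P$ and $P^2$ vanish. Therefore
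$$\Delta B_{11}=-4\kappa.\tag{8}$$

*Step 3: the mean of $B_{11}$.* Take the coefficient of $s^2$ in (5) with $i=1$. The variation of $\theta_l$ does not contribute, because it is multiplied by $P_{1l}=0$. We obtain
$$d\beta_1-\alpha_2\wedge\alpha_3=\sum_lB_{1l}\,\omega_l.$$
The forms $\alpha_2|_\Sigma$ and $\alpha_3|_\Sigma$ are closed, so by Lemma 1 both terms on the left integrate to zero over $\Sigma$. By (2),
$$\int_\Sigma B_{11}\,\omega_1=0.\tag{9}$$

*Step 4: conclusion.* Put
$$f=B_{11}-P(H')_{11}+\tfrac12\kappa u.$$
By (8), $f$ is harmonic. By (7) and Lemma 2, $f=q+O(r^{-1})$ for a $\Gamma$-invariant quadratic form $q$. Letting $r\to\infty$ in $\Delta f=0$ shows that $q$ is trace-free.

We claim that $f$ has mean zero on $\Sigma$. Note that a trace-free quadratic form invariant under an irreducible subgroup of $SO(4)$ is zero, because its eigenspaces are invariant.

- In types $D_k$ and $E_k$, the group $\Gamma$ acts irreducibly on $\mathbb R^4$. Otherwise it would act freely on the unit sphere of an invariant line or plane, and so would be cyclic. Thus $q=0$, and $f\equiv0$ by the maximum principle.
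- In type $A_1$, average $f$ over $U(2)$. This does not change its mean on $\Sigma$. The average of $q$ is zero, so the average of $f$ is a harmonic function tending to zero. It vanishes by the maximum principle.

This proves the claim. Taking the mean of $f$ over $\Sigma$ and using (9) gives $0=-P(H')_{11}+\frac12\kappa\bar u$. ∎

## 5. Proof of the theorem

All the metrics $g_0(\gamma)$ have Einstein constant $\Lambda$. So $H_t-H_0$ lies in the subspace $V=\{H\in\mathcal H:\Lambda(H)=0\}$. Choose a complement $V'$ of $V\cap\ker\lambda$ in $V$, and write
$$H_t=H_0+N_t+tH'_t,\qquad N_t\in V\cap\ker\lambda,\quad H'_t\in V'.$$
By (4), $\lambda(H'_t)\to-\mu$. Since $\lambda$ is injective on the finite-dimensional space $V'$, the tensors $H'_t$ converge to some $H'$ with
$$\Lambda(H')=0,\qquad \lambda(H')=-\mu.$$

By (G1) and (G2), the obstruction terms cancel for
$$h(s)=h+s\widehat H_0+s^2\big(\widehat K+\widehat{H'}\big),$$
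so this family satisfies $\operatorname{Ric}(h(s))=s\Lambda h(s)+O(s^3)$. Apply the Proposition to it. By (a), the lower $2\times2$ block of $P(H_0)$ has determinant $\nu_2\nu_3=\kappa$. By (b),
$$P(H')_{11}=\tfrac12\bar u\kappa.$$

Next, $\lambda(H_0+N_t)=0$. So by (G1) and part (a), the first row and column of $P(H_0+N_t)$ vanish. The first row and column of $P(H_t)$ are therefore those of $tP(H')+o(t)$, while its lower block tends to that of $P(H_0)$.

Finally, $P(H_t)$ is the matrix of $\mathbf R_+(g_0(\gamma_t))(p_0)$. Expanding its determinant gives
$$D(\gamma_t)=t\,P(H')_{11}\,\kappa+o(t)=\tfrac12\,\bar u\,\kappa^2\,t+o(t).$$
By Lemma 2, $\bar u>0$. If $\mathbf R_+(g_0)(p_0)$ has rank 2, then $\kappa\ne0$, and so $D(\gamma_t)>0$ for small $t>0$. ∎

## 6. Two remarks

These remarks are not needed for the proof.

**A check of the sign and the constant.** Consider the AdS–Taub–Bolt metrics on $T^*S^2$, with $\Lambda=-3$ and NUT parameter $n$, where $n^2<1/6$. The bolt has area $4\pi(1-6n^2)/(9n^2)$. For the AdS–Taub–NUT orbifold with the same conformal infinity, the eigenvalues of $\mathbf R_+$ at the singular point are
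$$\frac{1-6n^2}{2n^2},\qquad -\frac1{4n^2},\qquad -\frac1{4n^2}.$$
At $n^2=1/6$ we get $\kappa=9/4$. As $n^2\to1/6$, both $D$ and $\kappa^2\operatorname{Area}(\text{bolt})/(2\pi)$ are asymptotic to $\frac{27}4(1-6n^2)$. This agrees with (1).

**Type $A_k$ with $k\ge2$.** In the Proposition, the type of $\Gamma$ enters only in Step 4. For any $\Gamma$, the same argument gives $P(H')_{11}=\frac12\bar u\kappa-\bar f$, where $\bar f$ is the mean over $\Sigma$ of the harmonic function $f=q+O(r^{-1})$. This accounts for the extra term, involving second derivatives of the curvature, that [B2] finds in type $A_k$.
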